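# The Gallavotti–Cohen fluctuation theorem for general Markov processes, without moment assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the entropy production of a stationary Markov process satisfies a full large deviation principle with the Gallavotti–Cohen symmetry, provided the process mixes in total variation and is hyper-exponentially recurrent. The state space is any Polish space, and no bound or moment condition is imposed on the entropy production. Exponential recurrence at any fixed rate is not enough. We deduce the global fluctuation theorem for anharmonic oscillator networks and for the randomly kicked two-dimensional Navier–Stokes equations. For the networks we also prove a full large deviation principle for the entropy flow into the baths, from every initial state. Its rate function has a universal linear tail.

## 1. Introduction

Let $(X_t)$, with $t\in\mathbb Z$ or $t\in\mathbb R$, be a stationary Markov process on a Polish space $E$, with law $\mathbb P$ and marginal $\mu$. Let $\theta$ be a Borel involution of $E$, such as the identity or the reversal of momenta. Let $\hat{\mathbb P}$ be the law of $(\theta X_{-t})$, and put $\mathcal F_{[a,b]}=\sigma(X_t:a\le t\le b)$. The *entropy production* is
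$$S_{[a,b]}=\log\frac{d\mathbb P}{d\hat{\mathbb P}}\Big|_{\mathcal F_{[a,b]}},\qquad S_t=S_{[0,t]}.$$
Its mean rate is $\mathrm{ep}=\mathbb E[S_1-S_0]\in[0,\infty]$.

The fluctuation theorem [GC, Ku, LS] asserts that $S_t/t$ satisfies a large deviation principle (LDP) whose rate function obeys $I(-x)=I(x)+x$. The symmetry is easy. The difficulty is the LDP, because on a noncompact space the entropy production typically grows too fast for Donsker–Varadhan theory.

A *full* LDP means the upper bound for all closed sets and the lower bound for all open sets, at speed $t$, with a lower semicontinuous (lsc) rate function. A rate function is *good* if its level sets are compact.

### 1.1 Previous results on noncompact spaces

* **Gaussian processes.** Full LDPs were proved by Budhiraja, Chen and Xu [BCX] for Ornstein–Uhlenbeck processes whose drift is normal and commutes with the noise, by Jakšić, Pillet and Shirikyan [JPS] for harmonic networks, and by Zamparo and Semeraro [ZS] for Gauss–Markov chains.
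* **Elliptic diffusions.** After [BD, Ra], the strongest result is due to Ge [Ge]. He proves the full LDP for uniformly elliptic diffusions under a multiplicative Lyapunov condition, assuming that $\limsup t^{-1}\log\mathbb Ee^{\lambda S_t}<\infty$ for some $\lambda>0$. He uses Feynman–Kac spectral theory and Dirichlet eigenvalues. He also obtains analyticity, which we do not address.
* **Anharmonic chains.** Rey-Bellet and Thomas [RT] proved a *local* fluctuation theorem for the heat current, on a neighbourhood of $[-\mathrm{ep},\mathrm{ep}]$.
* **Randomly forced PDEs.** Jakšić, Nersesyan, Pillet and Shirikyan [JNPS] treated strongly dissipative equations, such as the Burgers equation. They left Navier–Stokes open and expected a local theorem there.
* **Heat.** Unbounded boundary terms lead to the extended fluctuation relations of van Zon and Cohen [vZC]. These are proved for harmonic networks in [JPS], where the nonlinear problem is described as "largely open".

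### 1.2 The general theorem

We make three assumptions.

**(F)** $\mathbb P$ and $\hat{\mathbb P}$ are equivalent on each $\mathcal F_{[0,t]}$. That is, $S_t$ is finite.

**(E)** The law of $(X_0,X_t)$ converges to $\mu\otimes\mu$ in total variation as $t\to\infty$.

**(R)** For every $M$ there is $\delta>0$ such that every Borel set $B$ with $\mu(B)\le\delta$ satisfies
$$\sup_n\ e^{-n}\,\mathbb E\exp\Big(M\sum_{k=1}^n1_B(X_k)\Big)<\infty .$$

Condition (R) is a form of hyper-exponential recurrence, as used in the large deviation theory of *bounded* observables (compare [Wu]). Let $P$ be the time-one kernel. By Lemma 11, (R) holds if some Borel function $V:E\to[0,\infty)$ satisfies:

**(L1)** For every $\kappa>0$ there is $b<\infty$ with $PV\le\kappa V+b$.

**(L2)** For every $R$, $\sup_{V(x)\le R}P(x,B)\to0$ as $\mu(B)\to0$.

**Theorem 1.** *Assume (F), (E) and (R). There is a convex lsc function $\Lambda:\mathbb R\to(-\infty,\infty]$, with $\Lambda(0)=0$ and $\Lambda(\lambda)=\Lambda(-1-\lambda)$, such that the following holds. Put*
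$$I(x)=\sup_\lambda\,(\lambda x-\Lambda(\lambda)),\qquad\lambda_+=\sup\{\lambda:\Lambda(\lambda)<\infty\}.$$

*(a) $S_t/t$ satisfies the full LDP with rate function $I$, and $I(-x)=I(x)+x$ for all $x\in\mathbb R$. In discrete time the same LDP holds from $\mu$-almost every initial state.*

*(b) $t^{-1}\log\mathbb Ee^{\lambda S_t}\to\Lambda(\lambda)$ for all $\lambda$, except possibly $\lambda_+$ and $-1-\lambda_+$.*

*(c) $I>0$ on $(-\infty,\mathrm{ep})$. If $\lambda_+>0$, then $\mathrm{ep}<\infty$, $I$ is good, and $\mathrm{ep}$ is its only zero. If $\lambda_+=0$, then $I$ vanishes on $[\mathrm{ep},\infty)$.*

### 1.3 Anharmonic networks

Let $H(p,q)=|p|^2/2+U(q)$ on $\mathbb R^N\times\mathbb R^N$, with $U\ge0$ smooth, and let $\theta(p,q)=(-p,q)$. Consider $X=(p,q)$ solving
$$dq_i=p_i\,dt,\qquad dp_i=-\partial_iU\,dt-\gamma_ip_i\,dt+\sqrt{2\gamma_iT_i}\,dW_i .$$
Here $\gamma_i,T_i>0$ for $i$ in a set $\mathcal B$ of thermostatted coordinates, and $\gamma_i=0$ otherwise. Assume:

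**(N1)** $H$ has compact sublevel sets, and $e^{-\beta H}$ is integrable for all $\beta>0$.

**(N2)** The parabolic Hörmander condition holds everywhere.

**(N3)** For some $t_*>0$ and $0<\vartheta<1/T_{\max}$, we have $\mathbb E_ze^{\vartheta(H(X_{t_*})-H(z))}\to0$ as $H(z)\to\infty$.

Cuneo, Eckmann, Hairer and Rey-Bellet [CEHR, §§4–5] prove these properties for all networks satisfying their conditions C1–C5. Examples are pinned Fermi–Pasta–Ulam chains of any length, with baths at arbitrary temperatures at the two ends.

The heat given to bath $i$, and the total entropy flow into the baths, are
$$h_i(t)=\tfrac12p_i(0)^2-\tfrac12p_i(t)^2-\int_0^tp_i\,\partial_iU\,dr,\qquad Q_t=\sum_{i\in\mathcal B}\frac{h_i(t)}{T_i}.$$

**Theorem 2.** *Assume (N1)–(N3).*

*(a) In the steady state and from every initial state, $S_t/t$ satisfies the full LDP with the same good convex rate function $I$. Its only zero is $\mathrm{ep}$, and $I(-x)=I(x)+x$ on $\mathbb R$.*

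*(b) From every initial state, $Q_t/t$ satisfies the full LDP with rate function*
$$J(x)=\begin{cases}I(x),&x\ge-\mathrm{ep},\\-x,&x\le-\mathrm{ep}.\end{cases}\tag{1}$$
*In the steady state, the lower bound with $J$ holds for all open sets, and the upper bound holds for all closed subsets of $(-\infty,\mathrm{ep}]$.*

Thus, for $x\ge0$, the relation $J(-x)=J(x)+x$ holds exactly when $x\le\mathrm{ep}$, whatever the potentials. We do not determine the right tail of $Q_t$ in the steady state.

### 1.4 Navier–Stokes, elliptic diffusions, and sharpness

Let $u_k=\Phi(u_{k-1})+\eta_k$ in a separable Hilbert space, where the $\eta_k$ are i.i.d. with a centred Gaussian law $\ell$. As in [JNPS], assume:

**(K)** $\|\Phi(u)\|\le c\|u\|+C$ with $0<c<1$. Moreover, $\Phi$ is continuous and bounded on balls as a map into the Cameron–Martin space of $\ell$.

This covers the time-one map of the Navier–Stokes equations on $\mathbb T^2$, acting on mean-zero divergence-free $L^2$ fields, with any positive viscosity and any smooth force. It suffices that the Cameron–Martin space contain some Sobolev space of such fields. Then (K) follows from the energy inequality and parabolic smoothing.

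Write $P(u,dv)=r(u,v)\ell(dv)$. The functional studied in [JNPS] is
$$\Xi_n=\sum_{k=1}^n\log\frac{r(u_{k-1},u_k)}{r(u_k,u_{k-1})}.$$
It differs from $S_n$ by boundary terms.

**Theorem 3.** *Under (K), all conclusions of Theorem 1 hold with $\theta=\mathrm{id}$. Moreover, from $\mu$-almost every initial state, $\Xi_n/n$ satisfies the large deviation bounds with the same rate function $I$ for open and closed sets contained in $(-\mathrm{ep},\mathrm{ep})$.*

The second assertion is the local theorem expected in [JNPS]. The first shows that the theorem is global for $S_n$.

**Corollary 4.** *Consider a diffusion on $\mathbb R^d$ with smooth coefficients, positive definite diffusion matrix and generator $L$. Suppose that some $C^2$ function $V\ge1$ satisfies $V\to\infty$ and $LV/V\to-\infty$ at infinity. Then Theorem 1 applies, and the LDP also holds from every initial state.*

For smooth coefficients, this removes the moment hypothesis from the LDP of [Ge]. It covers $dX=b(X)dt+dW$ for every smooth $b$ with $b(x)\cdot x/|x|\to-\infty$, however fast $b$ rotates.

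**Theorem 5.** *For every $\kappa>0$ there is a countable-state chain that satisfies (F), (E), (L2) and $PV\le\kappa V+b$, but for which $S_n/n$ satisfies no full LDP.*

### 1.5 The idea

For paths that begin and end in a well-behaved set, an LDP follows from superadditivity. This goes back to Ruelle and Lanford; for Markov additive processes see [NN]. The real problem is to free the endpoints.

We use the fact that $e^{-S}$ is a martingale [CG, NRJ], in both directions of time. It implies that extending a trajectory is unlikely to decrease its entropy production by much. For positive tilts we therefore *extend* the trajectory at both ends until it returns to the set. For tilts in $(-1,0)$ we *trim* it instead. The symmetry handles the remaining tilts. Neither operation requires a bound on $S$.

Below, $C$ denotes a finite constant independent of $t$, which may change from line to line.

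## 2. Pinned paths

In §§2–4 we assume (F), (E) and (R), except in Lemma 11. Write $S_{[a,a]}=s(X_a)$. For $a\le b\le c$, for $[a,b]\subset[a',b']$, and for $f\ge0$, we have
$$S_{[a,c]}=S_{[a,b]}+S_{[b,c]}-s(X_b),\tag{2}$$
$$\mathbb E\big[e^{S_{[a,b]}-S_{[a',b']}}\,\big|\,\mathcal F_{[a,b]}\big]=1,\tag{3}$$
$$\mathbb Ef(X_0,X_t,S_t)=\mathbb E\big[e^{-S_t}f(\theta X_t,\theta X_0,-S_t)\big].\tag{4}$$
Identity (2) holds because past and future are conditionally independent given $X_b$, under both $\mathbb P$ and $\hat{\mathbb P}$. Identity (3) is the consistency of Radon–Nikodym derivatives. Identity (4) holds because the reversal $(\Theta_t\omega)_r=\theta\omega_{t-r}$ exchanges $\mathbb P$ and $\hat{\mathbb P}$.

Call a Borel set $K$ a *core* if $\mu(K)>0$, $s$ is bounded on $K$, and there is a time $\tau>0$ with the following property. For every $T$ there is $C_T$ such that, for all times $u\in[\tau,\tau+T]$,
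$$\mathbb P(X_0\in dx,\ X_u\in dy,\ |S_u|\le C_T)\ge\tfrac12\mu(dx)\mu(dy)\quad\text{on }K\times K.\tag{5}$$
Every positive-measure subset of a core is a core.

**Lemma 6.** *There are $\theta$-invariant cores of measure arbitrarily close to $1$.*

*Proof.* Fix $0<\eta\le1/20$. By (E) and (F) we can choose $\tau_0$, and then $C_0$, so that $\mu(|s|>C_0)\le\eta$ and
$$\mathbb P(X_0\in dx,X_{\tau_0}\in dy,|S_{\tau_0}|\le C_0)\ge g(x,y)\mu(dx)\mu(dy),$$
where $0\le g\le1$ and $\iint(1-g)\,d\mu\,d\mu\le\eta^2$. Let $K$ be the set of $x$ such that
$$|s(x)|\le C_0,\qquad\int(1-g(x,\cdot))\,d\mu\le\eta,\qquad\int(1-g(\cdot,x))\,d\mu\le\eta .$$
By Markov's inequality, $\mu(K^c)\le3\eta$.

For $0\le r\le T$, both $e^{-S_r}$ and $e^{S_r-S_T}$ have mean $1$. Hence the family $(S_r)_{r\le T}$ is tight. Choose $C'$ so that $G_r=\{|S_r|\le C',\ X_0,X_r\in K\}$ has probability at least $1-7\eta$ for all $r\le T$.

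Take $u=2\tau_0+r$, and take $4C_0+C'$ as the constant in (5). By (2) and the Markov property, the left side of (5) dominates $\mu(dx)\mu(dy)$ times
$$\mathbb E[g(x,X_0)1_{G_r}g(X_r,y)]\ge1-9\eta\ge\tfrac12\qquad(x,y\in K).$$
So $K$ is a core with $\tau=2\tau_0$. Finally, $\mu\circ\theta\ll\mu$ implies that $\mu(K\cap\theta K)\to1$ as $\eta\to0$. ∎

Property (5) lets us *glue* pieces of trajectory. Let $Y\ge0$ depend on the path up to time $a$ and vanish unless $X_a\in K$. Let $Y'\ge0$ depend on the path from time $a+u$ on and vanish unless $X_{a+u}\in K$. The Markov property gives
$$\mathbb E\big[YY';\ |S_{[a,a+u]}|\le C_T\big]\ge\tfrac12\,\mathbb EY\,\mathbb EY'.\tag{6}$$

For a core $K$, define
$$m_t=\mathbb P(X_0,X_t\in K,\ S_t\in\cdot\,),\qquad Z^K_t(\lambda)=\int e^{\lambda x}m_t(dx).$$

**Proposition 7.** *The limit $\Lambda(\lambda)=\lim t^{-1}\log Z_t^K(\lambda)$ exists in $(-\infty,\infty]$ and does not depend on $K$. It is convex and lsc, with $\Lambda(0)=0$ and $\Lambda(\lambda)=\Lambda(-1-\lambda)$. If $\Lambda(\lambda)<\infty$, then*
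$$Z_t^K(\lambda)\le C_{K,\lambda}\,e^{t\Lambda(\lambda)}\quad\text{for all }t\ge0.\tag{7}$$
*Let $I=\Lambda^*$ be the Legendre transform. For every core $K$ and every open $G\subset\mathbb R$,*
$$\liminf t^{-1}\log\mathbb P(X_0,X_t\in K,\ S_t/t\in G)\ge-\inf_GI.\tag{8}$$

*Proof.* Fix $T\ge0$ and write $t=n(T+\tau)+r$ with $0\le r<T+\tau$. Use (6) to glue $n$ pinned blocks of length $T$, separated by gaps of length $\tau$. Finish with a gap of length $\tau+r$ and the event $\{X_t\in K\}$.

The joint law of the block entropies on the resulting event dominates $2^{-n}\mu(K)\,m_T^{\otimes n}$. By (2), $S_t$ differs from their sum by at most $cn+C(T)$, where $c$ does not depend on $T$. Therefore
$$\liminf_{t\to\infty}\frac{\log Z^K_t(\lambda)}t\ge\frac{\log Z^K_T(\lambda)-c|\lambda|-\log2}{T+\tau}.$$
Letting $T\to\infty$ shows that the limit exists and equals the supremum over $T$ of the right side. This gives (7) and lower semicontinuity. Convexity passes to the limit, and (5) gives $\Lambda(0)=0$.

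If $K'\subset K$ has positive measure, gluing at both ends gives $Z^{K'}_{t+2\tau}\ge C^{-1}Z_t^K$. So $K$ and $K'$ have the same limit. Any two cores meet a sufficiently large core in sets of positive measure, so $\Lambda$ does not depend on $K$. For $K=\theta K$, (4) gives the symmetry. In particular $\Lambda$ is finite and nonpositive on $[-1,0]$.

For (8) we use two facts of convex analysis [RW, Theorems 7.17 and 11.34]. Pointwise convergence of convex functions to an lsc convex function whose domain has nonempty interior implies epi-convergence. Epi-convergence of proper lsc convex functions passes to their Legendre transforms.

Apply these to $\Lambda_T=T^{-1}\log Z_T^K$ along integers $T$. If $x\in G$ and $I(x)<\infty$, there are $x_T\to x$ with $\Lambda_T^*(x_T)\to I(x)$. Cramér's theorem on $\mathbb R$ needs no moment assumption [DZ, Theorem 2.2.3]. After normalising $m_T$, it gives, for every $\varepsilon>0$,
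$$\liminf_n\,n^{-1}\log m_T^{*n}\big(\{y:|y-nTx_T|<nT\varepsilon\}\big)\ge-T\Lambda_T^*(x_T).$$
For small $\varepsilon$ and large $T$, the gluing above now bounds the left side of (8) from below by $-(T\Lambda_T^*(x_T)+\log2)/(T+\tau)$. Let $T\to\infty$. ∎

## 3. Freeing the endpoints

Lemma 6 and (R) have the following consequence. Given $M$ and finitely many real Borel functions, there is a core $K$ on which these functions are bounded and for which
$$\mathbb P(X_1,\dots,X_n\notin K)\le Ce^{-Mn}\quad\text{for all }n.\tag{9}$$
Since $\Lambda$ does not depend on $K$, we may choose $M$ in terms of $\Lambda$ and choose $K$ afterwards.

For the applications we allow boundary terms. Let $\varphi,\psi$ be real Borel functions, and put
$$A_{[a,b]}=S_{[a,b]}+\varphi(X_a)+\psi(X_b),\qquad A_t=A_{[0,t]},\qquad L_A(\lambda)=\limsup t^{-1}\log\mathbb Ee^{\lambda A_t}.$$

**Proposition 8.** *Suppose there are $\Gamma\ge0$ and a Borel function $w:E\to[1,\infty)$ such that, for all $t\ge0$ and all integers $i,j\ge0$,*
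$$\mathbb E\big[e^{A_t-A_{[-i,t+j]}}\,\big|\,\mathcal F_{[0,t]}\big]\le w(X_0)w(X_t)\,e^{\Gamma(i+j)}.\tag{10}$$

*(a) If $w\equiv1$ and $0<\lambda<\lambda_+$, then $\mathbb Ee^{\lambda A_t}<\infty$ for all $t$, and $L_A(\lambda)\le\Lambda(\lambda)$.*

*(b) If $L_A<\infty$ on $(-1,0)$, then $L_A\le\Lambda$ on $(-1,0)$.*

*Proof of (a), by extension.* Let $G$ be the event that
$$A_t\le A_{[-i,t+j]}+(\Gamma+1)(i+j)+2\quad\text{for all }i,j\ge0 .$$
By (10) and Markov's inequality,
$$\mathbb P(G^c\mid\mathcal F_{[0,t]})\le\sum_{i,j\ge0}e^{-i-j-2}=(e-1)^{-2}<\tfrac12 .$$
Hence $\mathbb Ee^{\lambda A_t}\le2\,\mathbb E[e^{\lambda A_t};G]$.

Choose $p>1$ with $p\lambda<\lambda_+$, and let $p'$ be the conjugate exponent. Choose $M$ with
$$\frac M{2p'}>\lambda(\Gamma+1)+\frac{\Lambda(p\lambda)}p .$$
Then choose $K$ as in (9), with $\varphi$ and $\psi$ bounded on $K$.

Let $D_{ij}$ be the event that $i$ and $j$ are the least nonnegative integers with $X_{-i}\in K$ and $X_{t+j}\in K$. These events partition the space up to a null set. By stationarity and (9), $\mathbb P(D_{ij})\le Ce^{-M(i+j)/2}$. Hölder's inequality and (7) give
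$$\begin{aligned}\mathbb Ee^{\lambda A_t}&\le C\sum_{i,j}e^{\lambda(\Gamma+1)(i+j)}\,\mathbb E\big[e^{\lambda S_{[-i,t+j]}};D_{ij}\big]\\&\le C\sum_{i,j}e^{\lambda(\Gamma+1)(i+j)}\,Z^K_{t+i+j}(p\lambda)^{1/p}\,\mathbb P(D_{ij})^{1/p'}\ \le\ Ce^{t\Lambda(p\lambda)/p}.\end{aligned}$$
Thus $L_A(\lambda)\le\Lambda(p\lambda)/p$. Let $p\downarrow1$, using the continuity of $\Lambda$ inside its domain.

*Proof of (b), by trimming.* Fix $\lambda\in(-1,0)$, $\varepsilon\in(0,1/2)$, and $p>1$ with $p\lambda>-1$. Take $K$ as in (9), with $\varphi,\psi,w$ bounded on $K$. Let $G$ be the event that $X_i\in K$ and $X_{t-j}\in K$ for some integers $0\le i,j\le\varepsilon t$.

We have $\mathbb P(G^c)\le Ce^{-M\varepsilon t}$. By Hölder's inequality,
$$\limsup t^{-1}\log\mathbb E[e^{\lambda A_t};G^c]\le L_A(p\lambda)/p-M\varepsilon/p'.$$
This is less than $\Lambda(\lambda)$ if $M$ was chosen large enough.

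For fixed $i,j\le\varepsilon t$, condition on $\mathcal F_{[i,t-j]}$. Since $x\mapsto x^{|\lambda|}$ is concave, Jensen's inequality, (10) and (7) give
$$\mathbb E[e^{\lambda A_t};X_i,X_{t-j}\in K]\le Ce^{2\Gamma\varepsilon t}Z^K_{t-i-j}(\lambda)\le Ce^{2\Gamma\varepsilon t+(1-2\varepsilon)t\Lambda(\lambda)} .$$
Sum over the $O(t^2)$ pairs $(i,j)$. Then let $t\to\infty$ and $\varepsilon\to0$. ∎

## 4. Proof of Theorem 1

**Lemma 9.** *Let $f$ be convex and lsc, with $f(0)=0$ and a domain with nonempty interior. Let $Y_t$ be random variables under measures of mass at most $1$. Suppose that $\limsup t^{-1}\log\mathbb Ee^{\lambda Y_t}\le f(\lambda)$ for a dense set of $\lambda$ in that interior. Then $Y_t/t$ satisfies the upper bound with rate function $f^*$ on all closed sets.*

*Proof.* By convexity, the supremum defining $f^*$ may be restricted to the dense set. Also $\inf f^*=-f(0)=0$.

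Let $F$ be closed with $c=\inf_Ff^*>0$, and choose $x_0$ with $f^*(x_0)<c$. If $F\cap[x_0,\infty)$ is nonempty, let $b$ be its minimum. For $\lambda\le0$ we have $\lambda b-f(\lambda)\le f^*(x_0)<f^*(b)$. So $f^*(b)$ is a supremum over $\lambda>0$, and Markov's inequality gives
$$\limsup t^{-1}\log\mathbb P(Y_t\ge bt)\le-f^*(b)\le-c.$$
The set $F\cap(-\infty,x_0]$ is treated in the same way. ∎

**Parts (a) and (b).** By (3), the choice $A=S$ satisfies (10) with $w=1$ and $\Gamma=0$. Also $\mathbb Ee^{\lambda S_t}\le1$ for $\lambda\in[-1,0]$. Proposition 8 and (4) give $L_S\le\Lambda$ on $(-1-\lambda_+,\lambda_+)$. Since $\mathbb Ee^{\lambda S_t}\ge Z_t^K(\lambda)$ for every $\lambda$, part (b) follows.

Lemma 9 gives the upper bound in (a), and (8) gives the lower bound. The symmetry of $I$ follows from that of $\Lambda$.

**Almost every initial state.** Let time be discrete, and let $A$ be any functional as in §3. By Markov's inequality and Borel–Cantelli, for $\mu$-a.e. $x$ and all rational $\lambda$,
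$$\limsup n^{-1}\log\mathbb E_xe^{\lambda A_n}\le L_A(\lambda).$$
So the upper bounds obtained from Lemma 9 hold under $\mathbb P_x$.

Almost every $x$ lies in one of countably many cores $K$ on which $\varphi$ and $\psi$ are bounded. By (5), for a.e. such $x$ we have $\mathbb P_x(X_\tau\in\cdot\,,|S_\tau|\le C)\ge\mu/2$ on $K$. Hence (8) gives the lower bound with rate $I$ for $A_n/n$ under $\mathbb P_x$.

For part (c) we need a concentration estimate.

**Lemma 10.** *Let $\eta_1$ be $\mathcal F_{[0,1]}$-measurable with $\mathbb E[e^{\eta_1}\mid X_0]\le C_0$, and let $\eta_k$ be its shift to $[k-1,k]$. If $y>\mathbb E\eta_1\in[-\infty,\infty)$, then $\mathbb P(\sum_{k=1}^n\eta_k\ge yn)$ decays exponentially.*

*Proof.* Let $f_k$ be $\eta_k$ truncated to $[-L,L]$. Choose $\varepsilon>0$, and then $L$, with $\mathbb Ef_1+5\varepsilon<y$ and $C_0e^{-L}<\varepsilon$. We have $\eta_k\le f_k+(\eta_k-L)_+$, and successive conditioning gives
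$$\mathbb P\Big(\sum_{k\le n}(\eta_k-L)_+\ge\varepsilon n\Big)\le e^{-\varepsilon n}(1+C_0e^{-L})^n .$$

Put $F_k=l^{-1}(f_{k+1}+\dots+f_{k+l})$, $g(X_k)=\mathbb E[F_k\mid X_k]$ and $B=\{g>\mathbb Ef_1+\varepsilon\}$. By (E) and the ergodic theorem, $\mu(B)\to0$ as $l\to\infty$. Moreover,
$$\sum_{k\le n}f_k\le n(\mathbb Ef_1+\varepsilon)+2lL+\sum_{k\le n}(F_k-g(X_k))+2L\sum_{k\le n}1_B(X_k).$$
For large fixed $l$, (R) shows that the last term exceeds $\varepsilon n$ with exponentially small probability. The preceding sum splits, according to $k$ modulo $l$, into $l$ martingales with bounded increments. Azuma's inequality gives the same conclusion for it. ∎

**Part (c).** Put $\xi_k=S_{[k-1,k]}-s(X_{k-1})$. Then
$$S_n=s(X_0)+\sum_{k\le n}\xi_k,\qquad\mathbb E[e^{-\xi_1}\mid X_0]=1,\qquad\mathbb Ee^{-s(X_0)}=1 .$$
By Lemma 10 with $\eta_k=-\xi_k$, the probability $\mathbb P(S_n<yn)$ decays exponentially for each $y<\mathrm{ep}$. The large deviation lower bound then forces $I>0$ on $(-\infty,\mathrm{ep})$.

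If $\mathrm{ep}<\infty$, then $S_n/n\to\mathrm{ep}$ almost surely, so the upper bound gives $I(\mathrm{ep})=0$. If $\lambda_+=0$, then $I$ is nonincreasing, so it vanishes on $[\mathrm{ep},\infty)$.

Now let $\lambda_+>0$. Then $\Lambda$ is finite near $0$, so $I$ is good. Fix $0<\lambda<\lambda_+$ and $c>\Lambda(\lambda)$, and define $v\ge0$ by
$$e^{v(X_0)}=\sum_{n\ge0}e^{-cn}\,\mathbb E[e^{\lambda(\xi_1+\dots+\xi_n)}\mid X_0].$$
By Proposition 8(a), $e^{v+\lambda s}\in L^1(\mu)$. Since the negative part of $s$ is integrable, $v\in L^1(\mu)$.

The variables $\eta_k=\lambda\xi_k+v(X_k)-v(X_{k-1})$ satisfy $\mathbb E[e^{\eta_1}\mid X_0]\le e^c$. So $\mathbb E\eta_1=\lambda\,\mathrm{ep}$ is finite. Moreover,
$$\lambda S_n\le\sum_{k\le n}\eta_k+(v+\lambda s)(X_0).$$
By Lemma 10, $\mathbb P(S_n>yn)$ decays exponentially for each $y>\mathrm{ep}$. Hence $I>0$ on $(\mathrm{ep},\infty)$. This proves Theorem 1. ∎

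**Restricted transforms.** Let $\Lambda_0$ and $\Lambda_1$ equal $\Lambda$ on $[-1,0]$ and on $[-1,\infty)$ respectively, and $+\infty$ elsewhere. If $\mathrm{ep}<\infty$, then $I(\mathrm{ep})=0$ and the symmetry give
$$\Lambda(\lambda)\ge\lambda\,\mathrm{ep},\qquad\Lambda(\lambda)\ge-(1+\lambda)\,\mathrm{ep}.$$
So $\mathrm{ep}$ is a subgradient of $\Lambda$ at $0$, and $-\mathrm{ep}$ is a subgradient at $-1$. With $J$ defined by (1), it follows that
$$\Lambda_1^*=J\ \text{ on }\mathbb R,\qquad\Lambda_0^*=J\ \text{ on }(-\infty,\mathrm{ep}].\tag{11}$$
If $\mathrm{ep}=\infty$, then $\Lambda_0=\Lambda_1=\Lambda$ and $J=I$, so (11) still holds.

**Lemma 11.** *(L1) and (L2) imply (R).*

*Proof.* For $\kappa<1$, invariance and (L1) give $\mu(V\wedge R)\le\mu\big((\kappa^nV+b/(1-\kappa))\wedge R\big)$. Letting $n\to\infty$ and then $R\to\infty$ shows that $\mu(V)<\infty$.

Given $M>0$, take $\kappa=e^{-M}$ and a corresponding $b\ge1$. Put $D=e^Mb$ and $W=D+V$. Then
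$$P(e^{M1_B}W)(x)\le2D+V(x)+e^MD\,P(x,B).$$
If $V(x)>e^MD$, the right side is at most $2W(x)$. Otherwise (L2) gives $P(x,B)\le e^{-M}/2$ once $\mu(B)$ is small. In both cases $P(e^{M1_B}W)\le eW$. Iterating and integrating against $\mu$ gives (R). ∎

## 5. Proof of Theorem 2

For simplicity take $t_*=1$; otherwise use time steps of length $t_*$ throughout. Under (N1)–(N3), the following facts are proved in [CEHR, §3]. The transition probabilities have jointly smooth densities. There is a unique invariant law $\mu$. It has a smooth density $\rho$, it integrates $V=e^{\vartheta H}$, and the law of $X_t$ converges to it in total variation from every point. In particular (E) holds.

Let $\Gamma=\sum_i\gamma_i$. Itô's formula gives
$$dh_i=\gamma_i(p_i^2-T_i)\,dt-\sqrt{2\gamma_iT_i}\,p_i\,dW_i,\qquad\sum_ih_i(t)=H(X_0)-H(X_t).\tag{12}$$
If $0\le c_i\le1/T_i$ for all $i\in\mathcal B$, then $\exp(-\sum c_ih_i(t)-\Gamma t)$ is a positive local supermartingale. Hence
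$$\mathbb E_z\,e^{-\sum c_ih_i(t)}\le e^{\Gamma t},\qquad\text{and in particular}\qquad\mathbb E_z\,e^{-Q_t}\le e^{\Gamma t}.\tag{13}$$

### Step 1. Time reversal

Let $m$ be Lebesgue measure, and put $\mathbb P_m=\int\mathbb P_z\,dz$. For nonnegative functionals $Y$ of the path on $[0,t]$,
$$\mathbb E_mY=\mathbb E_m\big[e^{-Q_t}\,Y\circ\Theta_t\big].\tag{14}$$
This identity is well known [MNV, RT]. We include a proof.

Let $\mathbb P^0_z$ be the law of the system with the same noise and no friction. It does not explode, because $H$ has constant drift. For a fixed noise path, the variables $(p_i-\sqrt{2\gamma_iT_i}W_i,\,q_i)_i$ solve a divergence-free ODE. So the solution map preserves volume. The reversed path solves the same system, driven by the Brownian motion $r\mapsto W_t-W_{t-r}$. Therefore $\mathbb P^0_m$ is $\Theta_t$-invariant.

Since neither system explodes, Girsanov's theorem gives
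$$\frac{d\mathbb P_z}{d\mathbb P_z^0}\Big|_{\mathcal F_{[0,t]}}=\exp\Big(\frac{Q_t}2+\frac{\Gamma t}2-\sum_{i\in\mathcal B}\frac{\gamma_i}{4T_i}\int_0^tp_i^2\,dr\Big).$$
Under $\Theta_t$ the term $Q_t$ is odd and the other terms are even. This proves (14). Together with (13), it gives
$$\mathbb P_m(X_t\in\cdot\,)\le e^{\Gamma t}m .\tag{15}$$

### Step 2. The hypotheses of Theorem 1

We first show that $\rho>0$ everywhere, using a comparison with equilibrium as in [Ha]. Keep the noise and replace the frictions by $\gamma_iT_i$. The new kernels $P'_t(z,\cdot)$ are equivalent to the old ones, and they preserve the finite measure $e^{-H}m$.

Put $O=\{\rho>0\}$. Then $P'_t(z,O)=1$ for a.e. $z\in O$. Invariance of $e^{-H}m$ forces $P'_t(z,O)=0$ for a.e. $z\notin O$. This contradicts convergence to $\mu$ unless $m(O^c)=0$. So $\rho>0$ a.e.

Next, (14) and the invariance of $\mu$ give $\rho(\theta z)=\mathbb E_z[e^{-Q_1}\rho(\theta X_1)]$ for a.e. $z$. The right side is positive for every $z$, and it is lsc by Fatou's lemma. Since $\rho$ is continuous, $\rho>0$ everywhere.

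Now (14) gives (F), with
$$S_t=Q_t+\log\rho(X_0)-\log\rho(\theta X_t).\tag{16}$$
This formula also defines $S_t$ under every $\mathbb P_z$.

Condition (L1) follows from (N3) and from (13) with $c_i=\vartheta$. By Scheffé's lemma, $z\mapsto P(z,\cdot)$ is continuous in total variation. Each $P(z,\cdot)$ is absolutely continuous with respect to $\mu$, and the sublevel sets of $V$ are compact. So (L2) holds, and Theorem 1 applies.

Finally, if $X_0$ and $X_t$ lie in a bounded core, then (12) and (16) give
$$\lambda S_t=-\sum_i\lambda\Big(\frac1{T_{\min}}-\frac1{T_i}\Big)h_i(t)+O(1).$$
By (13), $\Lambda(\lambda)\le\Gamma$ for $0\le\lambda\le T_{\min}/(T_{\max}-T_{\min})$. So $\lambda_+>0$, and (a) holds in the steady state.

### Step 3. Upper bounds

Put
$$A_{[a,b]}=Q_{[a,b]}+\log\rho(X_a)=S_{[a,b]}+\log\rho(\theta X_b).$$
Then
$$A_{[-i,t+j]}-A_t=\big(S_{[-i,0]}-s(X_0)\big)+Q_{[t,t+j]}.$$
The two terms are conditionally independent given $\mathcal F_{[0,t]}$. By (3) and (13), condition (10) holds with $w=1$.

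For $0<\alpha<1$, (13) gives $\mathbb Ee^{-\alpha A_t}\le e^{\Gamma t}\int\rho^{1-\alpha}dm$. The integral is finite by Hölder's inequality, (N1) and $\mu(V)<\infty$. Proposition 8 therefore gives $L_A\le\Lambda$ on $(-1,\lambda_+)$.

Fix $z$ and put $\delta=t^{-2}$. Let $\Omega_t$ be the event that $X$ stays in the unit ball around $z$ during $[0,\delta]$. Then $\mathbb P_z(\Omega_t^c)\le Ce^{-ct^2}$ for some $c>0$.

We use the small-time estimate of Kusuoka and Stroock [KS]. If a diffusion has smooth coefficients with bounded derivatives, and Hörmander's condition holds at $z$, then its density from $z$ at time $\delta\le1$ is at most $C\delta^{-C}$. Modify our coefficients outside the ball and use $\rho>0$. This gives
$$\mathbb P_z(\Omega_t,\ X_\delta\in\cdot\,)\le Ct^C\mu .$$
On $\Omega_t$, both $S_t-S_{[\delta,t]}$ and $Q_t-A_{[\delta,t]}$ are bounded by a constant. Hence
$$\mathbb E_z[e^{\lambda S_t};\Omega_t]\le Ct^C\,\mathbb Ee^{\lambda S_{t-\delta}},\qquad\mathbb E_z[e^{\lambda Q_t};\Omega_t]\le Ct^C\,\mathbb Ee^{\lambda A_{t-\delta}}.$$
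Apply Lemma 9 with $f=\Lambda$ and with $f=\Lambda_1$. By (11), this proves both upper bounds under $\mathbb P_z$.

For the steady state, apply Proposition 8(b) to $Q$ itself. The functions $g_i(X_0)=\mathbb E[e^{-Q_{[-i,0]}}\mid X_0]$ satisfy $\mu(g_i)\le e^{\Gamma i}$. So $w=1+\sum_ie^{-(\Gamma+1)i}g_i$ is finite a.e., and (10) holds with $\Gamma+1$ in place of $\Gamma$. Also $L_Q\le\Gamma$ on $(-1,0)$. Lemma 9 with $f=\Lambda_0$, together with (11), gives the upper bound on $(-\infty,\mathrm{ep}]$.

### Step 4. Drawing heat from the baths

The linear tail comes from time-reversed relaxations from high energy.

**Lemma 12.** *Let $a>0$ and $0<\varepsilon<1$. Let $K$ be bounded and $\theta$-invariant, with $\mu(K)$ sufficiently close to $1$. For every large $t$ there is $u\in[0,\varepsilon t]$ such that*
$$\mathbb P(X_0\in K,\ |Q_u+at|\le\varepsilon t)\ge e^{-(a+(\Gamma+2)\varepsilon)t}.$$

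*Proof.* Put $R=2a/\vartheta$ and $n=\lfloor\varepsilon t\rfloor$. Let $\nu$ be Lebesgue measure on the cube $[0,1]^{2N}$ translated by $\sqrt{2Rt}$ in the direction $p_1$. For large $t$ we have $Rt\le H\le2Rt$ on this cube. We make three observations about $\mathbb P_\nu$.

*The system relaxes by time $n$.* By (L1) with $\kappa=e^{-3\vartheta R/\varepsilon}$,
$$\mathbb E_\nu V(X_{n-1})\le\kappa^{n-1}e^{2\vartheta Rt}+b/(1-\kappa)\le C .$$
Markov's inequality and (L2) then give $\mathbb P_\nu(X_n\notin K)\le1/4$, provided $\mu(K)$ is close enough to $1$.

*It releases entropy greater than $at$.* By (14),
$$\mathbb P_\nu(X_n\in K,\ Q_n\le at)\le e^{at}\,\mathbb P_m(X_0\in K,\ H(X_n)\ge Rt)\le\frac{e^{at}\mu(H\ge Rt)}{\inf_K\rho}\le Ce^{-at}.$$

*It does so in small steps.* Divide $[0,n]$ into at most $2t^2$ intervals of length at most $1/t$. The generator satisfies $LH^k\le C_kH^{k-1}$ for integers $k\ge1$. By induction, $\mathbb E_\nu H(X_r)^4\le Ct^4$ for $r\le t$. By (12) and the Burkholder–Davis–Gundy inequality, the increment of $Q$ over each interval has fourth moment at most $C$. So all increments have modulus at most $\varepsilon t$, except with probability $O(t^{-2})$.

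For large $t$, all three properties hold together with probability at least $1/2$. In that case $Q_{[r,n]}$ passes from a value above $at$ to $0$ as $r$ runs along the grid, in steps of size at most $\varepsilon t$. Hence some deterministic grid point $r$ satisfies
$$\mathbb P_\nu(X_n\in K,\ |Q_{[r,n]}-at|\le\varepsilon t)\ge\frac1{6t^2}.$$
Put $u=n-r$. Since $\nu\le m$, the Markov property and (15) give
$$\mathbb P_m(X_u\in K,\ |Q_u-at|\le\varepsilon t)\ge\frac{e^{-\Gamma\varepsilon t}}{6t^2}.$$
Reversing time with (14), we obtain
$$\mathbb P_m(X_0\in K,\ |Q_u+at|\le\varepsilon t)\ge\frac{e^{-(a+\varepsilon+\Gamma\varepsilon)t}}{6t^2}.$$
Since $\inf_K\rho>0$, the lemma follows. ∎

### Step 5. Lower bounds

It suffices to prove the lower bounds for $\mathbb P(X_0\in B,\ \cdot\,)$, for every bounded $B$ with $\mu(B)>0$. Indeed, for large $C$ the measure $\mathbb P_z(X_1\in\cdot\,,|Q_1|\le C)$ is nonzero and absolutely continuous. So it dominates a positive multiple of $\mu$ on some such $B$, and we can use the Markov property at time $1$.

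Choose a core inside $B$. By (8) and (16), the lower bound with rate $I$ holds for both $S_t/t$ and $Q_t/t$. This completes (a), and it gives the lower bound in (b) at points $x\ge-\mathrm{ep}$.

Now let $x=-\mathrm{ep}-a$ with $a>0$. Take a core $K$ as in Lemma 12, with $\mu(B\cap K)>0$. Use (6) to glue three blocks, separated by gaps of length $\tau$:

1. the event $\{X_0\in B\cap K\}$;
2. a block of length $t'=t-u-2\tau$, pinned in $K$, on which $|S_{t'}/t'+\mathrm{ep}|<\varepsilon$;
3. the block of Lemma 12.

Since $I(-\mathrm{ep})=\mathrm{ep}$, (8) shows that the second block has probability at least $e^{-(\mathrm{ep}+\varepsilon)t}$ for large $t$. Up to the start of the third block, $Q$ and $S$ differ by $O(1)$. Therefore
$$\mathbb P\big(X_0\in B,\ |Q_t/t-x|\le(\mathrm{ep}+3)\varepsilon\big)\ge C^{-1}e^{xt-(\Gamma+3)\varepsilon t}.$$
Letting $\varepsilon\to0$ gives the lower bound with $J(x)=-x$. This proves Theorem 2. ∎

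## 6. Proofs of Theorem 3 and Corollary 4

**Proof of Theorem 3.** By the Cameron–Martin theorem, every $P(u,\cdot)$ is equivalent to $\ell$. Moreover, $\int r(u,v)^2\ell(dv)=\exp|\Phi(u)|_\ell^2$, where $|\cdot|_\ell$ is the Cameron–Martin norm. This quantity is bounded on balls.

The Cameron–Martin space is compactly embedded, so the Krylov–Bogolyubov argument gives an invariant law $\mu=\varrho\ell$. We have $\varrho>0$ a.e., and Doob's theorem gives (E); see [JNPS, Introduction]. The law of $(u_0,\dots,u_n)$ is equivalent to $\ell^{\otimes(n+1)}$. Hence (F) holds, and
$$S_n=\Xi_n+\log\varrho(u_0)-\log\varrho(u_n).$$

Take $V=e^{\|u\|}$. Fernique's theorem and (K) give $PV\le CV^c$, which implies (L1). On balls, Cauchy–Schwarz gives $P(u,B)\le C\ell(B)^{1/2}$. Since $\ell\ll\mu$, (L2) follows. So Theorem 1 applies.

For the second assertion, put $A_{[a,b]}=S_{[a,b]}+\log\varrho(u_b)$, so that $A_n=\Xi_n+\log\varrho(u_0)$. The functions $g_j(u)=\mathbb E_ue^{-\Xi_j}$ satisfy
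$$\int g_j\,d\ell=\int\prod_{k=1}^jr(u_k,u_{k-1})\,d\ell^{\otimes(j+1)}=1 .$$
The left side of (10) equals $g_j(u_t)$. So (10) holds with $\Gamma=1$ and $w=1+\sum_je^{-j}g_j$, which is finite a.e. Also $\mathbb Ee^{-A_n}=\int g_n\,d\ell=1$.

Proposition 8(b) gives $L_A\le\Lambda$ on $(-1,0)$. By §4, from almost every initial state, $\Xi_n/n$ satisfies the upper bound with rate $\Lambda_0^*$ and the lower bound with rate $I$. By (11), these agree on $(-\mathrm{ep},\mathrm{ep})$. ∎

**Proof of Corollary 4.** Write $dX=b\,dt+\sigma\,dW$ and $a=\sigma\sigma^{\mathsf T}$. For every $M$ we have $LV\le-MV+C_M$. This gives nonexplosion and (L1). By ellipticity, the transition densities and the invariant density $\rho$ are smooth and positive. Doob's theorem gives (E), and (L2) follows as in Step 2 of §5.

For $f,g\in C_c^\infty$, the backward equation and integration by parts give
$$\frac d{dt}\int f\,P_tg\,d\mu=\int(\hat Lf)\,P_tg\,d\mu .$$
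Here $\hat L$ has diffusion matrix $a$ and the smooth drift $\hat b=-b+\rho^{-1}\operatorname{div}(a\rho)$. So the reversed process is a nonexploding solution of the martingale problem for $\hat L$. Girsanov's theorem gives (F), with
$$S_t=\int_0^tc\cdot\sigma\,dW+\frac12\int_0^tc\cdot ac\,dr,\qquad c=a^{-1}(b-\hat b).$$
Thus Theorem 1 applies.

The passage to a fixed initial state is as in Steps 3 and 5 of §5. We only add the condition $|S_\delta|\le1$ to $\Omega_t$. Since $c$ is locally bounded, $\Omega_t^c$ still has superexponentially small probability. ∎

## 7. Proof of Theorem 5

Fix $r\ge\max(2,2/\kappa)$. Put $L_k=2^{3^k}$ and $w_k=(2r)^{-L_k}$ for $k\ge1$. The state space is a union of cycles that share one point $0$. The $k$-th cycle is
$$0=(k,0),\ (k,1),\ \dots,\ (k,L_k)=0 .$$
Define a flow $F$ as follows.

* $F(0,0)=1$.
* The *first edge* of cycle $k$ carries $F(0,(k,1))=(1-r^{-2})w_k/(1-e^{-L_k})$ forwards, and $e^{-L_k}$ times this amount backwards.
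* Every other edge of cycle $k$ carries $w_k$ forwards and $r^{-2}w_k$ backwards.

The net flow is constant along each cycle. So $P(x,y)=F(x,y)/\sum_zF(x,z)$ has an invariant probability $\mu(x)\propto\sum_zF(x,z)$. The chain is irreducible and aperiodic, so (E) holds. With $\theta=\mathrm{id}$, (F) holds and
$$S_n=\sum_{j=1}^n\log\frac{F(X_{j-1},X_j)}{F(X_j,X_{j-1})}.$$

Let $V(0)=1$, and let $V(k,i)=kr^{L_k-i}$ for $0<i<L_k$. Then $PV\le(2/r)V$ away from $0$, and $PV(0)<\infty$. The sublevel sets of $V$ are finite, so (L2) holds.

Put $a=2\log r$. Crossing the first edge of cycle $k$ contributes $\pm L_k$ to $S_n$. Every other step contributes at most $a$ in modulus. In a complete excursion from $0$ into cycle $k$, the first-edge contributions cancel unless the excursion goes around the cycle, which takes at least $L_k$ steps. Each of the two incomplete excursions crosses a first edge at most once. So a path that visits only the first $k$ cycles satisfies
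$$|S_n|\le(1+a)n+2L_k.$$

Along $n=L_k^2$, the probability of visiting a later cycle is at most $Cn2^{-L_{k+1}}=Cn2^{-n^{3/2}}$. If a full LDP held, its lower bound would force the rate function to be infinite on $(2+a,\infty)$. Its upper bound would then make $\mathbb P(S_n\ge(3+a)n)$ superexponentially small for all large $n$.

But take $n=\lfloor L_k/(3+a)\rfloor$. The path that stays at $0$ for $n-1$ steps and then moves to $(k,1)$ has $S_n=L_k\ge(3+a)n$. Its probability is at least $e^{-Cn}$. This is a contradiction. ∎
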